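\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, top=20mm, bottom=20mm, textwidth=165mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[bookmarksnumbered=true]{hyperref}

\theoremstyle{plain}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{proposition}[define]{Proposition}
\newtheorem{corollary}[define]{Corollary}
\newtheorem{theorem}[define]{Theorem}
\newtheorem{remark}[define]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\glh}{\widehat{\mathfrak{gl}}_n}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_n}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ty}{\mathtt{y}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\ud}{\underline{d}}
\newcommand{\uz}{\underline{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbb{L}}
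\newcommand{\ev}{\operatorname{ev}}

\title{A direct proof of the athinization theorem for
\(\widehat{\mathfrak{gl}}_n\)-modules with dominant highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bershtein, Mukhin, Rybnikov and Trufanov proved that an irreducible
$\glh$-module of nonzero level with dominant, possibly nonintegral, highest
weight is a thin module over the affine Yangian, with a basis of permitted
periodic Gelfand--Tsetlin patterns.

We give a short direct proof. It works at the given weight, with no passage to
a limit from generic weights, and it checks only the two Yangian relations that
move other generators past the lowering ones. Apart from textbook facts, the
only result we quote is the existence of the evaluation homomorphism, which is
needed to state the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

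\subsection{Thin modules and periodic Gelfand--Tsetlin patterns}

A module over the affine Yangian $Y(\slh)$ is {\it thin} if it is a direct sum
of one-dimensional joint eigenspaces of the Cartan currents with pairwise
different eigenvalues. Such a module has a basis that is canonical up to
scaling. The evaluation homomorphism of Guay and Kodera \cite{Guay,Kod21} lets
the Yangian act on highest weight $\glh$-modules, so one can look for bases of
these modules by asking which of them are thin.

Feigin, Finkelberg, Negut and Rybnikov \cite{FFNR} used affine Laumon spaces to
construct a Yangian action on the span of all periodic Gelfand--Tsetlin patterns
when the highest weight is generic. For an arbitrary dominant weight,
Bershtein, Mukhin, Rybnikov and Trufanov \cite{BMRT} singled out the
{\it permitted} patterns and obtained the following result, which they call
{\it athinization}. It covers the integrable and the Kac--Wakimoto admissible
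modules of nonzero level. As in \cite{BMRT}, we take $n\ge3$ throughout.

\bigskip

\noindent{\bf Main Theorem.} (\cite{BMRT}; Theorem~\ref{th:main} below)
{\it Let $\Lambda$ be a dominant weight of nonzero level. The Gelfand--Tsetlin
formulas, restricted to permitted patterns, define a representation of the
affine Yangian. It is thin and irreducible, and it is isomorphic to the
evaluation module of the irreducible $\glh$-module with highest weight
$\Lambda$.}

\subsection{The direct approach}

The proof in \cite{BMRT} starts from the generic action of \cite{FFNR}. It
follows the zeros and poles of matrix elements, including those at patterns that
are not permitted, as the weight specializes. This gives an action of an
auxiliary algebra without Serre relations. The resulting module is shown to be
thin and irreducible, and is then identified by means of Yangian Verma modules,
the triangular decomposition of \cite{YZ}, and Kodera's theorem \cite{Kod19}
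that the image of the evaluation map contains the Heisenberg algebra.

We use neither the specialization nor the results of \cite{FFNR,YZ,Kod19}.
Instead we make two observations.

First, there is a single rule for changing a permitted pattern: an entry of row
$i$ can pass between the values $z$ and $z+1$ exactly when $z$ is absent from
row $i-1$ and $z+1$ is absent from row $i+1$. So the possible changes are the
poles of the eigenvalue of $\bh_i(v)$, and the diagonal part of the relation
$[\bx^+,\bx^-]=\bh$ is the partial fraction expansion of that eigenvalue.

Second, this relation and the one between $\bh$ and $\bx^-$ already determine an
irreducible highest weight module. They therefore identify the span of permitted
patterns with the evaluation module, where all the other relations are known to
hold. Irreducibility of the evaluation module itself comes from one double
commutator.

\subsection{Earlier work}

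The patterns, the formulas and the theorem belong to \cite{FFNR,BMRT}; the
counterpart for $\mathfrak{gl}_n$ is in \cite{FRZ}. Three parts of our argument
descend from \cite[Sect.~3.2]{BMRT}. Lemma~\ref{lem:connected} is a condensed
form of the connectedness argument given there. The first half of
Lemma~\ref{lem:thin} is a variant of the difference equation used there, and the
second half replaces an analysis of zero sets. Finally, that paper already
deduces the Serre relations from the uniqueness of an irreducible module; we
apply the same principle to more relations, in the standard form of
\cite[Sect.~14.2]{Hum}.

Matching poles of Cartan eigenvalues with addable and removable boxes is a
familiar way to build modules over toroidal algebras and quiver Yangians
\cite{FJMM,LY,JM}. The closest instance is the work of Jimbo and Mukhin
\cite{JM}, which treats evaluation Verma modules of quantum toroidal
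$\mathfrak{gl}_2$. Writing Gelfand--Tsetlin formulas through row polynomials is
classical, see \cite{NT}. The highest weight in Proposition~\ref{pr:ev} was
computed for integrable modules in \cite[Sect.~4]{Kod21}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes conventions and establishes the two properties of
evaluation modules that we need. Section~\ref{sec:thin} studies permitted
patterns and proves the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Highest weight representations of \texorpdfstring{$\glh$}{affine gl(n)}}

Write $X(r)=X\otimes t^r$. The bracket of $\slh$ at level $k$ is
\[
[X(r),X'(s)]=[X,X'](r+s)+r\delta_{r+s,0}\operatorname{Tr}(XX')\,k .
\]
Put $\kappa=k+n$ and assume $\kappa\ne0$. We obtain $\glh$ by adjoining elements
$\ta_r=\mathrm{Id}(r)$ that commute with $\slh$ and satisfy
$[\ta_r,\ta_s]=r\delta_{r+s,0}\,n\kappa$. Let $\alpha_i$, $i\in\Z/n\Z$, be the
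simple roots.

Fix a weight $\Lambda$ of level $k$ and a number $u\in\C$. Let $\cL_\Lambda$ be
the irreducible $\slh$-module with highest weight $\Lambda$, and let
$\mathcal F_u$ be the Fock module on which $\ta_0=u$. The latter is irreducible
because $\kappa\neq0$. The irreducible $\glh$-module of interest is
\[
\cL_{\Lambda,u}=\cL_\Lambda\otimes\mathcal F_u .
\]
It is graded by weights, $\ta_r$ having weight $r(\alpha_1+\dots+\alpha_n)$. Let
$\zeta$ be its highest weight vector, and let $E_{ii}\zeta=\mu_i\zeta$. Define
$\ty_i$ for $i\in\Z$ by
\begin{equation}
\ty_i=\mu_i-i-\tfrac12\quad(1\le i\le n),\qquad \ty_{i+n}=\ty_i-\kappa .
\end{equation}
Then $\ty_i-\ty_{i+1}=(\Lambda,\alpha_i)+1$ for all $i$.

It is convenient to let the indices of matrix units run over $\Z$:
\[
E_{a+rn,\,b+sn}=E_{ab}(s-r),\qquad 1\le a,b\le n .
\]
The Chevalley generators are then $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$, and
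$E_{li}\zeta=0$ for $l<i$.

\subsection{Affine Yangian}

Put $C_{ij}=2,-1,0$ for $|i-j|=0$, $|i-j|=1$, $|i-j|>1$ respectively, and write
$\{a,b\}=ab+ba$.

\begin{define}
The affine Yangian $Y$ is generated by the coefficients of the series
\[
\bx_i^\pm(v)=\sum_{r\ge0}\bx^\pm_{i,r}v^{-r-1},\qquad
\bh_i(v)=\sum_{r\ge-1}\bh_{i,r}v^{-r-1},\qquad \bh_{i,-1}=1,\quad i\in\Z .
\]
They are subject to the periodicity
\begin{equation}\label{eq:per}
\bx^\pm_{i+n}(v)=\bx^\pm_i\big(v+\kappa-\tfrac n2\big),\qquad
\bh_{i+n}(v)=\bh_i\big(v+\kappa-\tfrac n2\big),
\end{equation}
and, for $|i-j|\le n/2$, to the relations
\begin{align}
[\bx^+_{i,r},\bx^-_{j,s}]&=\delta_{ij}\bh_{i,r+s},\label{eq:xx}\\
[\bh_{i,r+1},\bx^\pm_{j,s}]-[\bh_{i,r},\bx^\pm_{j,s+1}]
 &=\pm\tfrac12C_{ij}\{\bh_{i,r},\bx^\pm_{j,s}\}\qquad(r\ge-1),\label{eq:hx}\\
[\bx^\pm_{i,r+1},\bx^\pm_{j,s}]-[\bx^\pm_{i,r},\bx^\pm_{j,s+1}]
 &=\pm\tfrac12C_{ij}\{\bx^\pm_{i,r},\bx^\pm_{j,s}\},
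 \qquad[\bh_{i,r},\bh_{j,s}]=0,\notag\\
\operatorname*{Sym}_{r_1,\dots,r_m}
[\bx^\pm_{i,r_1},\dots[\bx^\pm_{i,r_m},\bx^\pm_{j,s}]\dots]&=0
 \qquad(i\ne j,\ m=1-C_{ij}).\notag
\end{align}
\end{define}

Since $n\ge3$, if $|i-j|\le n/2$ and $i-j\equiv0,\pm1 \pmod n$, then
$|i-j|\le1$. We use this without further mention.

\subsection{Evaluation map}

\begin{theorem}[{\cite{Guay}, \cite[Thms.~3.1, 3.8]{Kod21}}]\label{th:ev}
There is a homomorphism $\ev$ from $Y$ to a completion of $U\glh$ acting on
highest weight modules of level $k$, such that for $1\le i\le n$
\begin{equation}\label{eq:ev}
\ev\bx^+_{i,0}=e_i,\qquad \ev\bx^-_{i,0}=f_i,\qquad
\ev\bx^-_{i,1}=-\big(1+\tfrac i2\big)f_i+\sum_{l\le i}E_{i+1,l}E_{li}.
\end{equation}
\qed
\end{theorem}

\begin{remark}
Our conventions compare with those of the references as follows.

The substitution $\bx_i^\pm(v)\mapsto\bx_i^\mp(-v)$, $\bh_i(v)\mapsto\bh_i(-v)$
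reverses the shift in \eqref{eq:per} and identifies $Y$ with the algebra
$\widehat Y(1,-\kappa)$ of \cite{FFNR}. In \cite{BMRT} this substitution is
applied to all formulas while the name $\widehat Y(1,-\kappa)$ is kept;
\eqref{eq:per} is the periodicity that those formulas satisfy.

The map \eqref{eq:ev} is the map $\ev_-$ of \cite{BMRT}, namely that of
\cite[Thm.~3.1]{Kod21} twisted by the same substitution and by
$X(r)\mapsto-X^t(-r)$. For the highest weight form see also
\cite[Sect.~8]{KU}.

We normalize $[\ta_r,\ta_s]$ as in the corrected version of \cite{Kod21}. In
\cite{BMRT} the factor $n\kappa$ is replaced by $nk$. For $k\ne0$ this amounts
to rescaling the $\ta_r$ with $r>0$.
\end{remark}

\begin{proposition}\label{pr:ev}
Let $\kappa\notin\{0,n\}$. The $Y$-module $\ev^*\cL_{\Lambda,u}$ is irreducible.
The operators $\bx^\pm_{i,r}$ have weight $\pm\alpha_i$, so that
$\bx^+_{i,r}\zeta=0$, and
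\begin{equation}\label{eq:hw}
\bh_i(v)\zeta=\Big(1+\frac{\ty_i-\ty_{i+1}-1}{v-\ty_i-\frac{i-1}2}\Big)\zeta .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the highest weight.} By \eqref{eq:per} we may take
$1\le i\le n$. Put $t_i=\bh_{i,1}-\frac12\bh_{i,0}^2$. Relations \eqref{eq:xx}
and \eqref{eq:hx} give
\[
\bh_{i,r}=[e_i,\bx^-_{i,r}],\qquad
\bx^\pm_{i,r+1}=\pm\tfrac12[t_i,\bx^\pm_{i,r}] .
\]
With \eqref{eq:ev}, this shows that $t_i$ has weight $0$ and $\bx^\pm_{i,r}$ has
weight $\pm\alpha_i$. Hence $t_i$ acts by scalars on the weight spaces $\C\zeta$
and $\C f_i\zeta$, and so $\bx^-_{i,r}\zeta=c^rf_i\zeta$ for some $c\in\C$. By
\eqref{eq:ev} we can take $c=\mu_i-1-\frac i2=\ty_i+\frac{i-1}2$. Applying $e_i$
gives \eqref{eq:hw}.

\textbf{Step 2: irreducibility.} A $Y$-submodule is an $\slh$-submodule, so by
Schur's lemma it equals $\cL_\Lambda\otimes F$ for a subspace
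$F\subset\mathcal F_u$. In \eqref{eq:ev} with $i=1$, write each $E_{aa}(s)$ as
its traceless part plus $\ta_s/n$. We get
\[
\ev\bx^-_{1,1}=X\otimes1+\tfrac1nT,\qquad
T=\sum_{s\in\Z}E_{21}(-s)\otimes\ta_s ,
\]
for some operator $X$ on $\cL_\Lambda$. Thus $T$ preserves
$\cL_\Lambda\otimes F$. With $H=E_{11}-E_{22}$ we have
\[
\big[H(1),[E_{12}(r-1),T]\big]=2k\,\ta_r\qquad(r\in\Z).
\]
As $k\ne0$, every $\ta_r$ preserves $F$. Hence $F=0$ or $F=\mathcal F_u$.
\end{proof}

\section{Yangian action on thin modules}\label{sec:thin}

\subsection{Dominant weights and permitted patterns}

From now on $\Lambda$ is {\it dominant}, that is,
$\ty_l-\ty_r\notin\Z_{\le0}$ for all $l<r$. In particular $\kappa\neq0$. Call
two indices $l,r$ {\it linked} if $\ty_l-\ty_r\in\Z$.

\begin{define}[\cite{BMRT}]
Let $\ud=(d_{ij})_{i\ge j}$ be an array of integers such that
$d_{i+n,j+n}=d_{ij}$, and $d_{ij}=0$ for $i-j\gg0$. It is a permitted pattern if
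\begin{equation}\label{eq:perm}
d_{i+1,j}\le d_{ij}\quad(j\le i),\qquad
d_{il}\le d_{i+1,r}+\ty_l-\ty_r-1\quad(l<r\le i+1\text{ linked}).
\end{equation}
\end{define}

The entries of a permitted pattern are nonnegative, and the zero array $\uz$ is
permitted. Put
\[
p_{ij}=d_{ij}-\ty_j,\qquad P_i=\{p_{ij}\mid j\le i\},\qquad\text{so that}\quad
p_{i+n,j+n}=p_{ij}+\kappa .
\]
We call $P_i$ the $i$-th row. Entries in linked columns differ by integers, and
only such entries will be compared. For linked $l<r\le i$, the inequalities
\eqref{eq:perm} give
\begin{equation}\label{eq:rows}
p_{il}\le p_{i-1,l}<p_{ir},\qquad p_{il}<p_{i+1,r}\le p_{ir}.
\end{equation}
So each row increases strictly along each class of linked columns, and the
entries of a row are distinct. It follows that \eqref{eq:perm} is equivalent to
the single condition
\begin{equation}\label{eq:order}
p_{il}<p_{i+1,r}\iff l<r\qquad\text{for all linked }l\le i,\ r\le i+1 .
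\end{equation}
Indeed, \eqref{eq:perm} consists of the cases $l\le r$, and for $l>r$ it implies
$p_{i+1,r}\le p_{ir}<p_{il}$.

An entry is always changed together with its periodic copies. A {\it move}
$m\colon\ud\to\ud'$ {\it at} $(i,z)$ is a pair of permitted patterns in which
$\ud'$ is obtained from $\ud$ by raising an entry $p_{ij}=z$ to $z+1$.

\begin{lemma}\label{lem:rule}
Let $\ud$ be permitted and $p_{ij}\in\{z,z+1\}$. Replacing $p_{ij}$ by the other
of these two numbers gives a permitted pattern if and only if
$z\notin P_{i-1}$ and $z+1\notin P_{i+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, the result is permitted exactly when no comparison between
adjacent rows changes its outcome. The outcome of $p_{i-1,l}<p_{ij}$ changes
exactly when $p_{i-1,l}=z$. That of $p_{ij}<p_{i+1,r}$ changes exactly when
$p_{i+1,r}=z+1$.
\end{proof}

\subsection{Gelfand--Tsetlin formulas}

For a permitted pattern $\ud$ set
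\[
A_i(w)=\prod_{j\le i}(w-p_{ij}),\qquad
\phi_i^{\ud}(w)=\frac{A_{i-1}(w)\,A_{i+1}(w+1)}{A_i(w)\,A_i(w+1)} .
\]
The products $A_i$ appear only in fractions where the factors of all columns far
to the left cancel. We may therefore cut them off at any common column $j\ll0$.
Thus $\phi_i^{\ud}$ is a rational function, equal to $1$ at infinity.

Let $m\colon\ud\to\ud'$ be a move at $(i,z)$ in column $j$. The products
$A_{i\pm1}$ and $B(w)=\prod_{l\le i,\,l\ne j}(w-p_{il})$ are the same for $\ud$
and $\ud'$. Put
\begin{equation}\label{eq:ef}
\sff_m=\frac{A_{i-1}(z)}{B(z)},\qquad
\se_m=-\frac{A_{i+1}(z+1)}{B(z+1)},\qquad c_m=\frac{i-1}2-z .
\end{equation}
No factor in these fractions vanishes. For the numerators this is
Lemma~\ref{lem:rule}, and for the denominators it holds because row $i$ has
distinct entries in both $\ud$ and $\ud'$. Hence $\se_m$ and $\sff_m$ are well
defined and nonzero.

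Let $\bL_{\Lambda,u}$ be the vector space with basis $\xi_{\ud}$ indexed by
permitted patterns. Define
\begin{equation}\label{eq:action}
\begin{gathered}
\bx^-_{i,r}\xi_{\ud}=\sum_{m\colon\ud\to\ud'}c_m^r\,\sff_m\,\xi_{\ud'},\qquad
\bx^+_{i,r}\xi_{\ud}=\sum_{m\colon\ud'\to\ud}c_m^r\,\se_m\,\xi_{\ud'},\\
\bh_i(v)\xi_{\ud}=\phi_i^{\ud}\big(\tfrac{i-1}2-v\big)\,\xi_{\ud},
\end{gathered}
\end{equation}
where $m$ runs over moves in row $i$. These are the formulas of
\cite[Sect.~3]{BMRT} with the terms at non-permitted patterns omitted. The next
lemma shows in particular that the sums are finite.

\begin{lemma}\label{lem:poles}
The moves in row $i$ that start or end at $\ud$ are in bijection with the poles
of $\phi^{\ud}_i$, and, summing over these moves,
\begin{equation}\label{eq:pf}
\phi_i^{\ud}\big(\tfrac{i-1}2-v\big)=1
+\sum_{m\colon\ud\to\ud'}\frac{\se_m\sff_m}{v-c_m}
-\sum_{m\colon\ud'\to\ud}\frac{\se_m\sff_m}{v-c_m}.
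\end{equation}
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false.
The order of the pole of $\phi_i^{\ud}$ at $z$ is
\[
[z\in P_i]+[z+1\in P_i]-[z\in P_{i-1}]-[z+1\in P_{i+1}].
\]
If $P_i$ contains both $z$ and $z+1$, then \eqref{eq:rows} forces $z\in P_{i-1}$
and $z+1\in P_{i+1}$, so there is neither a pole nor a move. Otherwise the order
is at most $1$. By Lemma~\ref{lem:rule} it equals $1$ exactly when a move $m$ at
$(i,z)$ starts or ends at $\ud$, and this move is unique.

For such a move, the function
$G(w)=A_{i-1}(w)A_{i+1}(w+1)/\big(B(w)B(w+1)\big)$ satisfies
$G(z)=-\se_m\sff_m$. We have
\[
\phi^{\ud}_i(w)=\frac{G(w)}{(w-z)(w-z\pm1)},
\]
with the upper sign if $m$ starts at $\ud$ and the lower sign if it ends there.
So the residue at $z$ is $\mp\se_m\sff_m$. Since $w-z=c_m-v$ for
$w=\frac{i-1}2-v$, formula \eqref{eq:pf} is the partial fraction expansion.
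\end{proof}

\begin{proposition}\label{pr:rel}
The operators \eqref{eq:action} satisfy \eqref{eq:per}, \eqref{eq:xx}, and
\eqref{eq:hx} for $\bx^-$.
\end{proposition}

\begin{proof}
Shifting all indices by $n$ adds $\kappa$ to every entry. This preserves $\se_m$
and $\sff_m$, adds $\frac n2-\kappa$ to $c_m$, and gives
$\phi_{i+n}^{\ud}(w+\kappa)=\phi_i^{\ud}(w)$. Hence \eqref{eq:per} holds. Now
let $|i-j|\le n/2$.

\textbf{Step 1: relation \eqref{eq:hx}.} Let $m\colon\ud\to\ud'$ be a move at
$(j,z)$, and let $h$, $h'$ be the eigenvalues of $\bh_i(v)$ on $\xi_{\ud}$,
$\xi_{\ud'}$. The move multiplies $A_j(w)$ by $(w-z-1)/(w-z)$. In $h$, the
product $A_j$ occurs in the denominator at $w=\frac{j\pm1}2-v$ if $i=j$, and in
the numerator at $w=\frac j2-v$ if $i=j\pm1$. For the remaining $i$, the move
does not affect $h$. In every case
\[
\frac{h'}{h}=\frac{v-c_m-C_{ij}/2}{v-c_m+C_{ij}/2},\qquad\text{that is,}\qquad
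(v-c_m)(h'-h)=-\tfrac12C_{ij}(h'+h).
\]
The coefficient of $v^{-r-1}$, multiplied by $c_m^s\sff_m$, is the matrix
element of \eqref{eq:hx} from $\xi_{\ud}$ to $\xi_{\ud'}$.

\textbf{Step 2: relation \eqref{eq:xx}.} The diagonal matrix elements of
$[\bx^+_{i,r},\bx^-_{j,s}]$ vanish for $i\neq j$. For $i=j$ they are those of
$\bh_{i,r+s}$, by \eqref{eq:pf}.

An off-diagonal matrix element leads from $\ud$ to a permitted pattern $\ud''$
obtained by lowering an entry $a\in P_i$ and raising another entry $b\in P_j$.
The two possible intermediate arrays are the entrywise maximum and minimum of
$\ud$ and $\ud''$. Both are permitted, because inequalities of the form
$x\le x'+\mathrm{const}$ survive taking maxima and minima. So the two moves can
be made in either order, and the factors $c_m$ do not depend on the order. By
\eqref{eq:ef}, raising $b$ first multiplies the coefficient $\se$ for lowering
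$a$ by
\[
\frac{a-b-1}{a-b}\quad\text{if }j=i+1,\qquad
\frac{a-b}{a-b-1}\quad\text{if }j=i,\qquad 1\quad\text{otherwise}.
\]
Lowering $a$ first multiplies the coefficient $\sff$ for raising $b$ by the same
number. Hence the two terms of the commutator cancel.
\end{proof}

\subsection{Irreducibility and the main theorem}

\begin{lemma}\label{lem:thin}
Let $\kappa\neq n$. If $\phi_i^{\ud}=\phi_i^{\ud'}$ for all $i$, then
$\ud=\ud'$.
\end{lemma}

\begin{proof}
Put $R_i(w)=\prod_{j\le i}(w-p_{ij})/(w-p'_{ij})$ and $S_i=R_{i+1}/R_i$. These
rational functions equal $1$ at infinity, and $R_{i+n}(w)=R_i(w-\kappa)$. The
hypothesis says that $S_{i-1}(w)=S_i(w+1)$, whence
\[
S_i(w)=S_{i+n}(w+n)=S_i(w+n-\kappa).
\]
A rational function with a nonzero period is constant, so $S_i=1$. Then
$R_i(w)=R_{i+n}(w)=R_i(w-\kappa)$, so $R_i=1$ as well.

Thus row $i$ of $\ud'$ is obtained from row $i$ of $\ud$ by permuting finitely
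many entries, necessarily within classes of linked columns. Both rows increase
along each class, so they coincide.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $\kappa\neq n$. Every permitted pattern is reached from $\uz$ by a sequence
of moves.
\end{lemma}

\begin{proof}
It is enough to show that some entry of a permitted $\ud\ne\uz$ can be lowered.
Suppose that none can, and take $d_{ij}>0$ with $i-j$ maximal. As $d_{i+1,j}=0$,
the only inequalities \eqref{eq:perm} that can obstruct lowering $d_{ij}$ are of
the second kind. So $p_{i-1,l}=p_{ij}-1$ for some $l<j$. By dominance,
\[
d_{i-1,l}=d_{ij}+\ty_l-\ty_j-1>0,
\]
and maximality forces $l=j-1$. The same reasoning now applies to $d_{i-1,j-1}$.
After $n$ steps we get $p_{i-n,j-n}=p_{ij}-n$, that is, $\kappa=n$.
\end{proof}

Assign to $\xi_{\ud}$ the weight $\Lambda-\sum_{i=1}^nd_i\alpha_i$, where
$d_i=\sum_{j\le i}d_{ij}$.

\begin{theorem}\label{th:main}
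Let $\Lambda$ be dominant and $\kappa\ne n$. Formulas \eqref{eq:action} make
$\bL_{\Lambda,u}$ a thin irreducible $Y$-module. There is a weight-preserving
isomorphism of $Y$-modules $\bL_{\Lambda,u}\simeq\ev^*\cL_{\Lambda,u}$ taking
$\xi_{\uz}$ to $\zeta$.
\end{theorem}

\begin{proof}
Call a subspace {\it invariant} if it is preserved by all the operators
$\bx^\pm_{i,r}$ and $\bh_{i,r}$.

\textbf{Step 1.} By Lemma~\ref{lem:thin}, the $\xi_{\ud}$ have pairwise
different joint eigenvalues under the $\bh_{i,r}$. So an invariant subspace of
$\bL_{\Lambda,u}$ is spanned by basis vectors. Since $\se_m\sff_m\neq0$, it
contains both ends of a move as soon as it contains one. By
Lemma~\ref{lem:connected}, it is zero or the whole space.

\textbf{Step 2.} Let the generators act diagonally on
$\bL_{\Lambda,u}\oplus\cL_{\Lambda,u}$. The relations listed in
Proposition~\ref{pr:rel} hold on both summands. Since
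\[
\phi_i^{\uz}(w)=\frac{w+1+\ty_{i+1}}{w+\ty_i},
\]
the eigenvalue of $\bh_i(v)$ on $\xi_{\uz}$ is the one in \eqref{eq:hw}. Hence
$\eta=(\xi_{\uz},\zeta)$ is an eigenvector of all $\bh_{i,r}$, and it is killed
by all $\bx^+_{i,r}$.

Let $N$ be the span of the vectors $\bx^-_{j_1,s_1}\cdots\bx^-_{j_q,s_q}\eta$,
$q\ge0$. By \eqref{eq:per}, \eqref{eq:hx} and induction on $r$, each product
$\bh_{i,r}\bx^-_{j,s}$ is a linear combination of products
$\bx^-_{j,s'}\bh_{i,r'}$. So $N$ is preserved by the $\bh_{i,r}$, and then, by
\eqref{eq:per} and \eqref{eq:xx}, by the $\bx^+_{i,r}$. Thus $N$ is invariant.
It is also graded, and its component of weight $\Lambda$ is $\C\eta$.

\textbf{Step 3.} Neither summand has a nonzero proper invariant subspace, by
Step~1 and Proposition~\ref{pr:ev}. As $N$ contains neither $(\xi_{\uz},0)$ nor
$(0,\zeta)$, it meets both summands in zero. As it contains $\eta$, it projects
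onto both. So $N$ is the graph of a weight-preserving linear isomorphism
$\bL_{\Lambda,u}\to\cL_{\Lambda,u}$ that intertwines all the generators. Every
defining relation of $Y$ holds on $\cL_{\Lambda,u}$, and therefore on
$\bL_{\Lambda,u}$. This $Y$-module is thin and irreducible by Step~1.
\end{proof}

\begin{corollary}
For dominant $\Lambda$ with $\kappa\neq n$, the action of $\slh$ on
$\bL_{\Lambda,u}$ extends to an action of $\glh$ that makes it isomorphic to
$\cL_{\Lambda,u}$. In particular,
\[
\chi(\cL_{\Lambda,u})=\sum_{\ud\ \mathrm{permitted}}
\mathrm e^{\Lambda-\sum_{i=1}^nd_i\alpha_i}.
\]
\qed
\end{corollary}

\begin{remark}
If no two distinct indices are linked, the second condition in \eqref{eq:perm}
is empty. In this case Theorem~\ref{th:main} recovers the generic action of
\cite{FFNR} without the use of Laumon spaces.
\end{remark}

\end{document}
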